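\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bd}{\mathbf{B}^d}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\conv}{conv}

\title[An elementary proof of a colorful Steinitz theorem]
{An elementary proof of the colorful Steinitz theorem with different centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $2d$ sets in $\R^d$ whose convex hulls contain unit balls, Ivanov
showed that one can pick a point from each set so that the convex hull of
these points contains a ball of radius $(3d)^{-2d^2}$ centered in the
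convex hull of the original centers. We give a short elementary proof,
which also improves the radius to $d^{-3}(d+1)^{-4d}$. The duality and
the topology of the original argument are replaced by the minimization of
one function: a squared distance plus the cosine of an angle.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a colorful quantitative extension of a
theorem of Steinitz \cite{Ste13}, which we recall first.

\begin{prp}[Steinitz theorem]
Every interior point of the convex hull of a set $X \subset \R^d$ is an
interior point of the convex hull of at most $2d$ points of $X$.
\end{prp}

Denote the Euclidean unit ball by $\Bd$. B\'ar\'any, Katchalski, and Pach
\cite{BKP82} showed that if $\conv X$ contains $\Bd$, then the convex hull
of at most $2d$ points of $X$ contains a concentric ball whose radius
depends only on $d$. Ivanov and Nasz\'odi \cite[Theorem~1]{IN24} obtained
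the radius $1/(6d^2)$.

From now on $d \ge 2$, as in \cite{Iva26a}, and $[n]$ stands for
$\{1,\dots,n\}$. A \emph{rainbow hull} of sets $X_1,\dots,X_m$, called
\emph{colors}, is a polytope $\conv\{x_1,\dots,x_m\}$ with $x_i \in X_i$
for all $i \in [m]$.

The qualitative colorful form of the Steinitz theorem is treated in
\cite{BQ25}. De Loera, La Haye, Rolnick, and Sober\'on
\cite[Lemma~2.6]{DLLHRS17} proved a quantitative form for $2d$ colors whose
convex hulls contain the same ball, and concentric ellipsoids of different
shapes are considered in \cite{Iva26b}. Our subject is the theorem of
Ivanov \cite[Theorem~1.1]{Iva26a} in which the balls may have different
centers. He proved it with the radius $(3d)^{-2d^2}$, and we obtain it with
a larger one.

\begin{thm}[Colorful Steinitz theorem with different centers]
\label{thm:steinitz}
For each $i \in [2d]$, let a set $X_i \subset \R^d$ and a point
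$c_i \in \R^d$ satisfy $c_i + \Bd \subset \conv X_i$. Then some rainbow
hull contains a ball $c + r_d\Bd$, where
\[
 c \in \conv\{c_1,\dots,c_{2d}\}
 \qquad\text{and}\qquad
 r_d := \frac{1}{d^3(d+1)^{4d}} \ge (3d)^{-2d^2}.
\]
\end{thm}

Following \cite{Iva26a}, we derive it from a statement about segments.

\begin{thm}[Segment theorem]
\label{thm:segment}
Let $u \in \R^d$ be non-zero. For each $i \in [2d]$, let
$X_i \subset \R^d$ be finite, and let $c_i \in \R^d$ be such that both
points $c_i \pm u$ lie in the interior of $\conv X_i$. Then there is
$c \in \conv\{c_1,\dots,c_{2d}\}$ such that some rainbow hull contains both
points $c \pm u$.
\end{thm}

Up to a passage to the limit, recorded at the end of this note, this is
\cite[Theorem~1.2]{Iva26a}, and it carries the whole difficulty. The proof
in \cite{Iva26a} encodes points by convex sets in a $2d$-dimensional dual
space and shows, through a polyhedral Farkas alternative, that unions of
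these sets have no bounded holes. It then applies the nerve theorem,
Alexander duality, and the topological colorful Helly theorem of Kalai and
Meshulam \cite{KM05}. We know of no other earlier proof. The argument below
needs only Carath\'eodory's theorem, its classical colorful version, and
the first-order conditions at a minimum of an explicit function.

Section~\ref{sec:ball} reduces Theorem~\ref{thm:steinitz} to
Theorem~\ref{thm:segment}. Section~\ref{sec:idea} explains the choice of
the function and recalls two classical facts, and
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:segment}.
The Helly theorem for cones in \cite{Iva26a} is an independent result and
is not discussed here.

\section{From segments to a ball}
\label{sec:ball}

The plan of this section, namely to count the rainbow hulls and then
average $d$ segments, comes from \cite[Section~2]{Iva26a}. We add the
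observation that the vectors $u$ served by one rainbow hull form a convex
set. This shortens the deduction and accounts for the better radius.

\begin{proof}[Proof of Theorem~\ref{thm:steinitz}]
Let $C := \conv\{c_1,\dots,c_{2d}\}$ and $\rho := 1/d$. A regular simplex
inscribed in $c_i + \Bd$ contains $c_i + \rho\Bd$. By Carath\'eodory's
theorem, applied to its vertices, there is a set $Y_i \subset X_i$ of at
most $(d+1)^2$ points with $c_i + \rho\Bd \subset \conv Y_i$. The sets
$Y_i$ have at most $N := (d+1)^{4d}$ rainbow hulls. For each such hull $P$,
the set
\[
 K_P := \{u \in \R^d : c+u \in P \text{ and } c-u \in P
          \text{ for some } c \in C\}
\]
is compact, convex, and symmetric about the origin. By
Theorem~\ref{thm:segment}, every $u$ with $0 < |u| < \rho$ belongs to one of
these sets.

Let $r \ge 0$ be the largest number such that $r\Bd \subset K_P$ for some
$P$. Every non-empty $K_P$ has a boundary point of norm at most $r$. A
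supporting hyperplane at this point and its reflection in the origin
enclose $K_P$ in a slab of width at most $2r$. Writing $\kappa_n$ for the
volume of the $n$-dimensional unit ball and comparing volumes, we get
\[
 \kappa_d\,\rho^d \le N \cdot 2r\,\kappa_{d-1}\,\rho^{d-1}.
\]
The double cone inscribed in $\Bd$ shows that
$\kappa_d \ge 2\kappa_{d-1}/d$. Hence $r \ge \rho/(dN)$.

Fix $P$ with $r\Bd \subset K_P$. For each standard basis vector $e_k$, pick
$m_k \in C$ with $m_k \pm re_k \in P$, and let $c \in C$ be the average of
$m_1,\dots,m_d$. Since $P$ is convex,
\[
 c + \frac{r}{d}\,[-1,1]^d
 = \frac1d \sum_{k \in [d]} [m_k - re_k,\, m_k + re_k] \subset P.
\]
So $P$ contains the ball with center $c$ and radius $\rho/(d^2N) = r_d$.
Finally, for $d \ge 2$,
\[
 d^3(d+1)^{4d} \le (2d+2)^{4d} \le (3d)^{4d} \le (3d)^{2d^2}. \qedhere
\]
\end{proof}

If the sets $Y_i$ are instead chosen by the theorem of Ivanov and Nasz\'odi
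quoted in the introduction, then $\rho = 1/(6d^2)$ and $N = (2d)^{2d}$, and
the same lines give the radius $\frac16 d^{-4}(2d)^{-2d}$.

\section{Idea of the proof and preliminaries}
\label{sec:idea}

Our model is B\'ar\'any's proof \cite{Bar82} of the following theorem.

\begin{prp}[Colorful Carath\'eodory theorem]
\label{prp:caratheodory}
A point that lies in the convex hull of each of $d+1$ subsets of $\R^d$
lies in one of their rainbow hulls.
\end{prp}

In that proof one takes, over all rainbow hulls, the point nearest to the
target. If it is not the target itself, then it uses at most $d$ colors,
and the unused color brings it closer. We have two targets, $c+u$ and
$c-u$, and we let $c$ vary as well, much as the common point varies in the
proofs of Tverberg's theorem by Tverberg and Vre\'cica \cite{TV93} and by
Roudneff \cite{Rou01}. However, two nearest points may use $d+d$ colors and
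leave none free.

We therefore treat the two ends of the segment differently. At $c+u$ we
measure a \emph{distance}. At $c-u$ we measure only an \emph{angle}: we look
for a point of the hull that is seen from $c-u$ in the direction $-u$,
which is enough once $c+u$ is in the hull. Such a point can slide along the
line of sight without changing the angle, and this saves a color, as in the
version of Proposition~\ref{prp:caratheodory} for cones \cite{Bar82}. The
two points then use at most $d+(d-1)$ colors. Both counts come from a
standard form of Carath\'eodory's theorem.

\begin{lem}
\label{lem:exit}
Let $S$ be a finite subset of an affine space $E$ of dimension $k \ge 1$.
If a ray in $E$ starts in $\conv S$, then its last point in $\conv S$ is a
convex combination of at most $k$ points of $S$.
\end{lem}

\begin{proof}
This point is on the boundary of $\conv S$ in $E$. Thus it lies in a
hyperplane $H$ of $E$ that supports $\conv S$, and hence in
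$\conv(S \cap H)$. Apply Carath\'eodory's theorem in $H$.
\end{proof}

\section{Proof of the segment theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:segment}]
Rescale so that $|u| = 1$, let $C := \conv\{c_1,\dots,c_{2d}\}$, and suppose
that the theorem fails. Since $C$ is compact and there are finitely many
rainbow hulls, there is $\eta > 0$ such that
\begin{equation}
\label{eq:gap}
 \text{for each } c \in C, \text{ no rainbow hull is at distance at most }
 \eta \text{ from both } c+u \text{ and } c-u.
\end{equation}

\smallskip
\noindent\emph{Step 1: the function.}
For a triple of points $(c,v,w)$, write
\[
 p := v - (c+u), \qquad q := w - (c-u).
\]
Call the triple \emph{admissible} if $c \in C$, the points $v$ and $w$ lie
in a common rainbow hull, and $|p| \le \eta$. Admissible triples form a
compact set.

For an admissible triple, $q \ne -tu$ for all $t \ge 0$. Otherwise both
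points $c \pm u$ would lie on the segment $[w, c+u]$, every point of which
is within $|p| \le \eta$ of $[w,v]$, contrary to \eqref{eq:gap}. Therefore
\[
 \Phi(c,v,w) := \frac{2|p|^2}{\eta^2} + \frac{\iprod{u}{q}}{|q|}
\]
is continuous on the set of admissible triples, and its second term is
greater than $-1$.

There is an admissible triple with $\Phi < 1$. Indeed,
Proposition~\ref{prp:caratheodory}, applied to the sets $X_i - c_i$,
$i \in [d+1]$, gives a convex combination $u = \sum \lambda_i(x_i - c_i)$
with $x_i \in X_i$. Take $c = \sum\lambda_i c_i$ and
$v = \sum\lambda_i x_i$, so that $p = 0$. The color $X_{2d}$ has not been
used, as $2d > d+1$, and its convex hull has interior points. So we may
take $w \in X_{2d}$ off the line $c + \R u$, and then $\Phi < 1$.

Among the admissible triples that minimize $\Phi$, fix one with the largest
$|q|$. Since $\Phi < 1$ and the second term exceeds $-1$, we have
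$|p| < \eta$, and $q$ is not parallel to $u$. The gradients of the two terms
of $\Phi$ with respect to $p$ and $q$ are
\[
 a := \frac{4p}{\eta^2}
 \qquad\text{and}\qquad
 b := \frac{u}{|q|} - \frac{\iprod{u}{q}}{|q|^3}\,q,
\]
so
\begin{equation}
\label{eq:gradients}
 \iprod{a}{p} \ge 0, \qquad \iprod{b}{q} = 0, \qquad b \ne 0.
\end{equation}
Let $z$ be any point such that $v$, $w$, and $z$ lie in a common rainbow
hull. As $|p| < \eta$, a small move of $v$ or of $w$ towards $z$ keeps the
triple admissible. Minimality gives
\begin{equation}
\label{eq:endpoints}
 \iprod{a}{z-v} \ge 0 \qquad\text{and}\qquad \iprod{b}{z-w} \ge 0.
\end{equation}

\smallskip
\noindent\emph{Step 2: one color is free.}
Let $P = \conv\{x_1,\dots,x_{2d}\}$, with $x_i \in X_i$, contain $v$ and
$w$. By \eqref{eq:endpoints}, the hyperplane $H := w + b^\perp$ supports
$P$, so $P \cap H$ is the convex hull of those $x_i$ that lie in $H$. By
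\eqref{eq:gradients}, the ray $\{w + tq : t \ge 0\}$ lies in $H$. Its last
point in $P$ is $w$, because moving $w$ along it preserves $\Phi$ and
increases $|q|$. By Lemma~\ref{lem:exit} in $H$, the point $w$ is a convex
combination of at most $d-1$ of the $x_i$.

Next, take a ray that starts at $w$ and contains $v$, and let $v'$ be its
last point in $P$. By Lemma~\ref{lem:exit} in $\R^d$, the point $v'$ is a
convex combination of at most $d$ of the $x_i$. Since $v \in [w,v']$, there
is $j \in [2d]$ with
\[
 v, w \in \conv\{x_i : i \ne j\}.
\]
We may replace $x_j$ by any point of its color. Hence \eqref{eq:endpoints}
holds for every $z \in X_j$, and so for every $z \in \conv X_j$.

\smallskip
\noindent\emph{Step 3: the contradiction.}
For a small $\varepsilon > 0$, the points $c_j + u$ and
$c_j - u - \varepsilon b$ belong to $\conv X_j$. Substitute them into the
first and the second inequality of \eqref{eq:endpoints}, respectively. A
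small move of $c$ towards $c_j$ also keeps the triple admissible, and it
shifts both $p$ and $q$ by the same positive multiple of $c - c_j$. We thus
have three inequalities:
\[
 \iprod{a}{c_j + u - v} \ge 0, \qquad
 \iprod{b}{c_j - u - \varepsilon b - w} \ge 0, \qquad
 \iprod{a+b}{c - c_j} \ge 0.
\]
In their sum the center $c_j$ cancels, leaving
\[
 -\iprod{a}{p} - \iprod{b}{q} - \varepsilon|b|^2 \ge 0.
\]
This contradicts \eqref{eq:gradients}.
\end{proof}

The proof of Theorem~\ref{thm:steinitz} is now complete. We close by
recovering the exact form of the segment theorem in \cite{Iva26a}, which
assumes only that $c_i \pm u \in \conv X_i$ for arbitrary sets $X_i$. Pass
to finite subsets with the same property, and apply
Theorem~\ref{thm:segment} to the sets
$X_i + \delta\{\pm e_1,\dots,\pm e_d\}$, where $\delta > 0$. This yields
$c_\delta \in C$ and a rainbow hull $P_\delta$ of the sets $X_i$ with
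$c_\delta \pm u \in P_\delta + \delta\Bd$. Along a suitable sequence
$\delta \to 0$, the hull $P_\delta$ is a fixed polytope $P$ and $c_\delta$
tends to some $c \in C$. Then $c \pm u \in P$.

\end{document}
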